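\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\bU}{\mathbf U}
\newcommand{\im}{\operatorname{Im}}
\title{\bf All bounded real algebro-geometric solutions of the Degasperis--Procesi hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all real solutions of the stationary Degasperis--Procesi (DP) hierarchy that are bounded together with their derivatives. Neither periodicity nor any condition on the spectral curve or the divisor is assumed. Up to sign, the nonzero solutions correspond bijectively to triples consisting of a band set with $g$ gaps, $N$ points outside the bands, and a phase in $\mathbb T^g\times\R^N$. Each solution is given in closed parametric form by a Prym theta function, which is partially degenerate when $N>0$. The same formula gives the unique global solution of every flow of the hierarchy with these initial data. The solution is quasi-periodic when $N=0$. Otherwise it is exponentially asymptotic in space to quasi-periodic solutions with the same bands.
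\end{abstract}

\section{Introduction}

The Degasperis--Procesi (DP) equation
\begin{equation}\label{dp}
u_t-u_{txx}+4uu_x-3u_xu_{xx}-uu_{xxx}=0
\end{equation}
appeared in a classification of asymptotically integrable equations \cite{DP}. Like the Camassa--Holm (CH) equation, it models shallow water waves of moderate amplitude \cite{CL}. Its Lax operator has order three, and a reciprocal transformation links it to a negative Kaup--Kupershmidt flow \cite{DHH}. Qiao \cite{Q} embedded it in a hierarchy.

Solutions of the stationary equations of a hierarchy, and their time evolutions, are called algebro-geometric. The Baker--Akhiezer method \cite{Kr} represents them by theta functions. It is a separate problem to decide which of them are real, smooth and bounded. For the CH hierarchy this was studied by Gesztesy and Holden \cite{GH} through self-adjoint spectral theory, and Kalla and Klein \cite{KK} gave smooth parametric theta function solutions of the CH equation. For the Kadomtsev--Petviashvili equation see Dubrovin and Natanzon \cite{DN}. Less is known about spectral curves of non-self-adjoint third order operators. The recent global description in \cite{BK} concerns small periodic coefficients.

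The closest earlier work is that of Hou, Zhao, Fan and Qiao \cite{HZFQ}. They start from a solution attached to the $l$th stationary DP equation and represent it by theta functions of a trigonal curve of genus $12l+7$. The solution is assumed to exist, the curve is assumed nonsingular, and the divisor is assumed nonspecial. The theta arguments involve integrals of the unknown solution, and reality and regularity are left open (see also Remark \ref{rem:HZFQ}). Other known families of smooth DP solutions are the $N$-solitons of Matsuno \cite{Ma}, the periodic travelling waves studied in \cite{GP}, and the small quasi-periodic solutions obtained by KAM theory in \cite{FGP}.

The aim of this paper is to remove those assumptions in the bounded real case and to find all solutions. We prove that, up to sign, they are exactly the functions
\begin{equation}\label{intro}
x=\kappa y+\kappa_1t+\ln\frac{\theta(\Xi+\alpha)}{\theta(\Xi-\alpha)}+\mathrm{const},\qquad
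u=\frac{\partial x}{\partial t},\qquad \Xi=\xi+y\bU+t\bU^{(1)},
\end{equation}
and we obtain the analogous formula for all higher flows. Here $\theta$ is a Prym theta function, possibly degenerate, and $\xi$ is an arbitrary real vector. All other quantities are Abelian integrals determined by an arbitrary band set $E$ and a finite set $\Lambda$. For the $l$th stationary equation of \cite{HZFQ}, $\theta$ has at most $3l+1$ variables. Complex and peaked solutions are not considered.

Several ingredients come from earlier work. Prym theta functions as tau functions of the BKP hierarchy are due to Date, Jimbo, Kashiwara and Miwa \cite{DJKM}; see also \cite{VN}. The form of \eqref{intro} is that of \cite{Ma,KK}. Locating one divisor point on each real oval is the classical route to regularity \cite{DN}. Solitons on a periodic background are obtained by partial degeneration for KdV in \cite{BJT}, and elliptic BKP tau functions are studied in \cite{SF}. Total positivity of the cubic string and the Stieltjes property of its Weyl functions were found in the discrete case by Lundmark and Szmigielski \cite{LS}. Three-sheeted surfaces of the type used here occur in \cite{BGS}. The main new step is to show that boundedness alone forces the spectral curve and the divisor into the required real form, and allows only real nodes as degenerations.

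The paper is arranged as follows. Section 2 introduces the hierarchy and its spectral curve. Section 3 determines the curve and the divisor of a bounded stationary solution. Section 4 constructs the solutions and proves the classification (Theorem \ref{thm:class}). Sections 5 and 6 treat the time-dependent problem (Theorems \ref{thm:main} and \ref{thm:qp}).

\section{The DP hierarchy}

We work under the following assumption, which is the real form of the one in \cite{HZFQ}.

\begin{hypothesis}\label{hyp}
The function $u:\R\to\R$ is smooth, is not identically zero, and is bounded together with all its derivatives.
\end{hypothesis}

Put $m=u-u_{xx}$, so that $m\not\equiv0$. A prime or $\partial$ denotes the $x$-derivative. Let $\mathcal S(z)$ be the solution space of
\begin{equation}\label{sp}
\psi'''-\psi'=zm\psi .
\end{equation}
The spectral parameter of \cite{HZFQ} is $-1/z$. For the vector $(\psi,\psi',\psi'')^t$, equation \eqref{sp} is the first order system with matrix
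\[
U=\begin{pmatrix}0&1&0\\0&0&1\\ zm&1&0\end{pmatrix}.
\]
For $f\in\mathcal S(z_1)$ and $h\in\mathcal S(z_2)$ we have
\begin{equation}\label{pair}
\langle f,h\rangle:=f''h-f'h'+fh''-fh,\qquad \langle f,h\rangle'=(z_1+z_2)mfh .
\end{equation}
Thus $\langle\cdot,\cdot\rangle$ is a nondegenerate pairing of $\mathcal S(z)$ with $\mathcal S(-z)$.

For $f\in\mathcal S(z)$ and $h\in\mathcal S(-z)$, the functions $G=fh$ and $W=f'h-fh'$ satisfy
\begin{equation}\label{GW}
(\partial-\partial^3)W=-z(3m\partial+2m')G,\qquad KG=-3z(3m\partial+m')W,
\end{equation}
where $K=4\partial-5\partial^3+\partial^5$. Indeed, with $v=f''h'-f'h''$, $v_1=f'h'$ and $v_2=f''h''$,
\begin{gather*}
W''=v+W+2zmG,\qquad v'=zmG',\\
G''=\langle f,h\rangle+G+3v_1,\qquad v_1''=2v_2+2v_1-zmW,\qquad v_2'=v_1'-zmW'.
\end{gather*}

The function $\phi=\psi'/\psi$ solves $\phi''+3\phi\phi'+\phi^3-\phi=zm$. For $\phi=1+a$ this reads
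\begin{equation}\label{ric}
(\partial+1)(\partial+2)a=zm-3aa'-3a^2-a^3 .
\end{equation}
Hence there is a unique formal power series solution $\phi^+=1+O(z)$ with bounded coefficients. Likewise there is a unique such solution $\phi^-=-1+O(z)$ with $z$ replaced by $-z$. Define $G_j$ and $W_j$ by
\begin{equation}\label{gen}
\frac1b=\sum_{j\ge0}G_j(-z)^j,\qquad \frac{\phi^+-\phi^-}{b}=\sum_{j\ge0}W_j(-z)^j,
\end{equation}
where $b=(\phi^++\phi^-)'+(\phi^+)^2+(\phi^-)^2-\phi^+\phi^--1$. These series are $G/\langle f,h\rangle$ and $W/\langle f,h\rangle$ for the corresponding formal solutions. Therefore \eqref{GW} gives the Lenard recursion
\begin{equation}\label{len}
(\partial-\partial^3)W_{j+1}=(3m\partial+2m')G_j,\qquad KG_{j+1}=3(3m\partial+m')W_j .
\end{equation}
All these functions are bounded with their derivatives. The first ones are
\[
G_0=\tfrac12,\qquad W_0=1,\qquad W_1=\tfrac12\big[(1+\partial)^{-1}+(1-\partial)^{-1}\big]m=u .
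\]
The DP hierarchy is
\begin{equation}\label{flow}
\mathrm{DP}_p:\qquad m_{t_p}+(3m\partial+m')W_p=0,\qquad p\ge0,
\end{equation}
and $\mathrm{DP}_1$ is \eqref{dp}. A \emph{stationary DP equation of order $r$} is
\begin{equation}\label{stat}
(3m\partial+m')\sum_{j=0}^r\beta_jW_j=0,\qquad \beta_j\in\R,\quad\beta_r\ne0 .
\end{equation}
The vector field $X_l$ of \cite{HZFQ} is $(3m\partial+m')W_{2l+1}$, up to integration constants. The bounded kernels of $K$ and $\partial-\partial^3$ consist of constants. So every bounded choice of integration constants gives a linear combination of the fields in \eqref{flow}.

\begin{lemma}\label{lem:V}
Assume Hypothesis \ref{hyp} and \eqref{stat}. Then $m$ has no zeros. Moreover, there is a traceless matrix $V\not\equiv0$, polynomial in $z$ and with coefficients bounded in $x$, such that $V_x=[U,V]$. The induced endomorphism $\mathcal V(z)$ of $\mathcal S(z)$ satisfies
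\begin{equation}\label{adj}
\langle\mathcal V(z)f,h\rangle=(-1)^{r-1}\langle f,\mathcal V(-z)h\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Terms with negative index are zero below. By \eqref{len} and \eqref{stat}, the polynomials
\[
\mathsf G=\sum_{j=0}^r\beta_j\sum_{l\ge0}G_{j-1-2l}(-z)^{r-1-2l},\qquad
\mathsf W=\sum_{j=0}^r\beta_j\sum_{l\ge0}W_{j-2l}(-z)^{r-2l}
\]
solve \eqref{GW}. At $z=0$ one of them is a nonzero constant.

Let $I$ be a component of $\{m\ne0\}$. Let $(G_*,W_*)$ be the highest coefficient of $(\mathsf G,\mathsf W)$ that does not vanish identically on $I$. By \eqref{GW}, $m^2G_*^3$ and $mW_*^3$ are constant on $I$, and they are not both zero. So $m$ cannot tend to zero at a finite end of $I$, and $I=\R$.

To a solution $(G,W)$ of \eqref{GW} attach the operator
\begin{equation}\label{Vop}
\mathcal V\psi=G\psi''+\tfrac12(W-G')\psi'+\tfrac16(G''-4G-3W')\psi .
\end{equation}
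For $(G,W)=(fh,f'h-fh')$ it equals $\langle\psi,h\rangle f-\frac13\langle f,h\rangle\psi$. Hence the linear map from $\mathcal S(z)\otimes\mathcal S(-z)=\operatorname{End}\mathcal S(z)$ to the solutions of \eqref{GW} has kernel of dimension at most one. Since \eqref{GW} has order eight, this map is onto.

It follows that \eqref{Vop} is always a traceless endomorphism of $\mathcal S(z)$. Exchanging $f$ and $h$ shows that its adjoint is the operator attached to $(G,-W)$ at $-z$. Apply this to $(\mathsf G,\mathsf W)$, and let $V(z,x)$ be the matrix of $\mathcal V$ acting on Cauchy data at $x$. The parities of $\mathsf G$ and $\mathsf W$ give \eqref{adj}.
\end{proof}

Replacing $u$ by $-u$ multiplies $W_j$ by $(-1)^j$. We therefore assume $m>0$ from now on. For a point $P=(z,Y)$ of the curve $\det(Y-V(z))=0$, let $\psi(P,x)$ be the eigenfunction of $\mathcal V(z)$ with $\psi(P,0)=1$. Put $\phi=\psi'/\psi$.

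\begin{lemma}\label{lem:curve}
The curve is irreducible, and its normalization $\K$ has a single point $P_\infty$ over $z=\infty$. There is a local coordinate $1/k$ at $P_\infty$, with $k^3=z$, such that
\begin{equation}\label{asym}
e^{-ky}\psi(P,x)\ \text{is holomorphic and nonzero at }P_\infty,\qquad y=\int_0^xm^{1/3}dx',
\end{equation}
and depends smoothly on $x$. The function $Y$ has a pole of order $d\le3r+1$ at $P_\infty$, and $3\nmid d$. The involution $\sigma(z,Y)=(-z,(-1)^{r-1}Y)$ acts on $\K$, and $k\circ\sigma=-k$.
\end{lemma}

\begin{proof}
Conjugate by $\operatorname{diag}(1,k,k^2)$. Then $U$ becomes $kL+O(k^{-1})$, where $L$ has nonzero entries $L_{12}=L_{23}=1$ and $L_{31}=m$. The matrix $V$ becomes $k^dV_d+O(k^{d-1})$ with $V_d\not\equiv0$ and $[L,V_d]=0$.

The $(i,j)$ entry contains only powers of $k$ congruent to $j-i$ modulo $3$. Hence $V_d=\beta(x)L^e$ with $e\equiv d\pmod 3$ and $0\le e\le2$. The zero trace excludes $e=0$. Since $\det V_d$ does not depend on $x$, the function $\beta$ never vanishes.

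So $V_d$ has simple eigenvalues and the same eigenvectors as $L$. The three branches of $Y$ are permuted cyclically at infinity, and $\phi=m^{1/3}k+O(1)$ with a convergent expansion, locally uniformly in $x$. This gives irreducibility and \eqref{asym}. The bound on $d$ follows from \eqref{Vop}, and the last assertion from \eqref{adj}.
\end{proof}

\begin{remark}\label{rem:HZFQ}
Remark 2.2(ii) in the arXiv version of \cite{HZFQ} requires the leading coefficient of the Lax matrix there to have distinct eigenvalues. With their choice $G_0=1/6$, this coefficient is triangular with diagonal $(\frac23,-\frac13,-\frac13)$, so the requirement is not met. No result of \cite{HZFQ} is used below.
\end{remark}

\section{The stationary DP formalism}

In this section we identify the three sheets of $\K$ with solutions selected by their behavior at $x=\pm\infty$. This determines the real structure of $\K$ and the position of the poles of $\psi$. Write $\C_0=\C\setminus(-\infty,0]$.

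\begin{lemma}\label{lem:weyl}
There is a zero-free solution $f(z,\cdot)\in\mathcal S(z)$ with $f(z,0)=1$ which is holomorphic in $z\in\C_0$ and real for $z>0$. The functions $a=(f'-f)/f$ and $\hat a=(f''-f')/f$ have no zeros, and
\begin{equation}\label{sector}
0<\arg a\le\arg\hat a\le\arg z\qquad(\im z>0).
\end{equation}
For $z>0$ we have $0<a,\hat a\le z\|m\|_\infty/2$. In that case $f$ spans the space of solutions that tend to zero with two derivatives as $x\to-\infty$.
\end{lemma}

\begin{proof}
For a solution $f$ put $f_0=f$, $f_1=f'-f$, $f_2=f''-f'$ and $f_{j+3}=zf_j$. Then $f_j'=d_jf_j+w_jf_{j+1}$, where $(d_j)=(1,0,-1)$ and $(w_j)=(1,1,m)$ are extended with period three. The quantities $I_j=\im(\bar f_jf_{j+1})$ and $J_j=\im(\bar f_jf_{j+2})$ satisfy $I_3=|z|^2I_0$ and
\begin{align*}
I_j'&=(d_j+d_{j+1})I_j+w_{j+1}J_j,\\
J_j'&=(d_j+d_{j+2})J_j+w_jI_{j+1}+w_{j+2}|f_j|^2\im z .
\end{align*}
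For $\im z>0$ this linear system has nonnegative off-diagonal coefficients and a nonnegative source. It therefore preserves positivity as $x$ increases.

Let $f^R$ be the solution with $f_j(-R)=z^{j/3}$, and let $a^R,\hat a^R$ be its ratios. For $\im z>0$ and $x\ge-R$, each $f_{j+1}/f_j$ stays in the upper half-plane. By continuity, three consecutive arguments have sum $\arg z$. So \eqref{sector} holds for $f^R$.

For $z>0$ all $f_j$ stay positive, and
\begin{equation}\label{aeq}
a'=\hat a-a(1+a),\qquad \hat a'=zm-(2+a)\hat a .
\end{equation}
Hence the upper limits of $a^R$ and $\hat a^R$ as $R\to\infty$ are at most $z\|m\|_\infty/2$, locally uniformly in $x$.

The functions $a^R(\cdot,0)$ and $\hat a^R(\cdot,0)$ map $\C_0$ into itself. By Montel's theorem, $f^R/f^R(0)$ converges along a subsequence to a solution $f$ that is holomorphic in $z$. For $z>0$ we have $f>0$ and $a,\hat a\ge0$ on all of $\R$, and then \eqref{aeq} forces $a,\hat a>0$. By Hurwitz's theorem, $f$, $a$ and $\hat a$ have no zeros in $\C_0$. The inequalities pass to the limit. The first one in \eqref{sector} remains strict because $a$ is not constant in $z$.

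Finally let $z>0$. Since $f'\ge f$, the solution $f$ decays at $-\infty$ with two derivatives. If two independent solutions did so, some nonzero real decaying solution would satisfy $\psi(0)=0$. Then \eqref{pair} would give
\[
0<2z\int_{-\infty}^0m\psi^2\,dx=\langle\psi,\psi\rangle(0)=-\psi'(0)^2,
\]
which is impossible.
\end{proof}

Apply Lemma \ref{lem:weyl} to $m(-x)$ and reflect. This gives $h(z,\cdot)\in\mathcal S(-z)$, which decays at $+\infty$ for $z>0$. The ratios $c=-(h'+h)/h$ and $\hat c=(h''+h')/h$ have the same properties as $a$ and $\hat a$. Define
\[
\psi_+(z)=f(z),\qquad \psi_-(z)=h(-z),\qquad
\psi_0(z)=\big(\psi_+'\psi_--\psi_+\psi_-'\big)(-z),
\]
and put $\phi_s=\psi_s'/\psi_s$. Direct differentiation shows that $\psi_0(z)\in\mathcal S(z)$ and $\langle\psi_0(z),\psi_\pm(-z)\rangle=0$.

\begin{lemma}\label{lem:sep}
$\mathrm{(i)}$ $\langle f(z),h(z)\rangle\ne0$ for $z\in\C_0$.

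$\mathrm{(ii)}$ For $\im z>0$ we have $\phi_+(z)\neq\phi_-(z)$, $\im\phi_\pm(z)>0$ and $\im\phi_0(-z)\ge0$.
\end{lemma}

\begin{proof}
Let $\vartheta=\arg z\in(0,\pi)$. Put $A=(f'+f)/f=a+2$ and $\hat A=(f''+f')/f=A+a+\hat a$. By \eqref{sector}, $0<\arg A\le\arg\hat A\le\vartheta$ and $\arg A<\vartheta$.

(i) We have $\langle f,h\rangle/(fh)=\hat A+Ac+\hat c$. The numbers $\arg\hat A$, $\arg A+\arg c$ and $\arg\hat c$ differ pairwise by at most $\vartheta<\pi$. So the sum is nonzero. For $z>0$ all three terms are positive, and the lower half-plane follows by conjugation.

(ii) Now evaluate $c$ and $\hat c$ at $-z$, so that $\vartheta-\pi\le\arg\hat c\le\arg c<0$. Since $\phi_+=1+a$ and $\phi_-=-1-c$, both have positive imaginary part. Their difference $A+c$ is nonzero, with argument in $[\arg c,\arg A]$. Moreover,
\[
\phi_0(-z)+1=\frac{\hat A-\hat c}{A+c}.
\]
Both $\hat A$ and $-\hat c$ have arguments in $[\arg A,\pi+\arg c]$. Hence the quotient lies in the closed upper half-plane.
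\end{proof}

A \emph{band set} is a set
\[
E=[e_0,e_1]\cup\dots\cup[e_{2g-2},e_{2g-1}]\cup[e_{2g},\infty),\qquad 0<e_0<\dots<e_{2g},\quad g\ge0 .
\]
Let $\K_E$ be the compact Riemann surface obtained by gluing the sheets
\[
S_+=\C\setminus(-E),\qquad S_0=\C\setminus(E\cup-E),\qquad S_-=\C\setminus E
\]
crosswise along $-E$ and $E$. It has genus $2g$ and one point $P_\infty$ over infinity, where we take $k=z^{1/3}$ positive on the positive axis of $S_+$. It carries the involution $\sigma(z,s)=(-z,-s)$ and the conjugation $\overline{(z,s)}=(\bar z,s)$. We write $F^\sigma=F\circ\sigma$.

The points over $z=0$ are denoted by $P_+,P_0,P_-$. The real points divide $\K_E$ into two halves. Let $\K^+$ be the half that contains the upper half-planes of $S_\pm$ and the lower half-plane of $S_0$.

\begin{lemma}\label{lem:KE}
There is a band set $E$ such that $\K=\K_E$, with the same $\sigma$ and $k$, and $\psi$ is proportional to $\psi_s$ on $S_s$. Moreover,
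\begin{equation}\label{zero}
\psi(P_\pm,x)=e^{\pm x},\qquad \psi(P_0,x)=1,\qquad \im\phi(\cdot,x)>0\ \text{ on }\K^+ .
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is bounded, $\mathcal V(z)$ preserves decay at $-\infty$. So $\psi_+(z)$ is an eigenfunction for $z>0$, and by continuation for all $z\in\C_0$. The same holds for $\psi_-$ on $-\C_0$. By Lemma \ref{lem:sep}(ii) these give two distinct sheets $(z,\pm)$ of $\K$. Over each open half-plane there is then a third sheet $(z,0)$.

By \eqref{adj}, the eigenfunctions at $P$ and $\sigma Q$ are orthogonal when $P\ne Q$ lie in one generic fiber. Lemma \ref{lem:sep}(i) now gives $\sigma(z,\pm)=(-z,\mp)$. The eigenfunction at $(z,0)$ is orthogonal to $\psi_\pm(-z)$, so it is $\psi_0(z)$.

The functions $a,\hat a,c,\hat c$ are algebraic in $z$, and they tend to zero as $z\downarrow0$. They therefore tend to zero as $z\to0$ in $\C_0$. Thus $\phi_\pm\to\pm1$ and $\phi_0\to0$. Hence there are three distinct points over $z=0$, and $\psi$ has the stated values there.

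The sheet $(z,+)$ continues into itself across the positive axis. The other two sheets are exchanged across a finite union of intervals, whose closure $E$ does not contain $0$. By $\sigma$, the corresponding set on the negative axis is $-E$. Total ramification at infinity makes $E$ unbounded. Hence $\K=\K_E$. The two choices of $k$ agree because $\phi_+$ is real for $z>0$.

The last assertion follows from Lemma \ref{lem:sep}(ii) and the open mapping theorem.
\end{proof}

The function $\phi(\cdot,x)$ is real at the real points of $\K_E$. By \eqref{zero}, it is locally injective there. Over $(-\infty,0)\setminus(-E)$ and $(0,\infty)\setminus E$ we thus have, wherever the functions are finite,
\begin{equation}\label{mono}
\partial_z\phi_\pm>0>\partial_z\phi_0
\end{equation}
for $\phi_+,\phi_0$ and for $\phi_-,\phi_0$, respectively.

The next lemma will also be needed for the inverse construction. A \emph{Baker--Akhiezer function} for $m$ on $\K_E$ is a family $\psi(P,\cdot)\in\mathcal S(z(P))$ that is meromorphic for $P\ne P_\infty$ and satisfies $\psi(P,0)=1$ and \eqref{asym}. Let $D$ be the polar divisor of $(\psi,\psi',\psi'')|_{x=0}$ on $\K_E\setminus\{P_\infty\}$, and put
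\[
b(P)=\langle\psi(P),\psi(\sigma P)\rangle,\qquad \Omega=\frac{dz}{b} .
\]

\begin{lemma}\label{lem:Om}
Every Baker--Akhiezer function has the following properties.

$\mathrm{(i)}$ $\langle\psi(P),\psi(\sigma Q)\rangle=0$ if $P\ne Q$ and $z(P)=z(Q)$.

$\mathrm{(ii)}$ The sum $\sum_{z(P)=z}\psi(P,x)/b(P)$ is entire in $z$ and vanishes at $x=0$.

$\mathrm{(iii)}$ $(\Omega)=D+\sigma D-2P_\infty-\mathcal N$, where $\mathcal N\ge0$ and $\deg\mathcal N=2\deg D-4g$.
\end{lemma}

\begin{proof}
(i) Near $P_\infty$ we have $k(Q)=\epsilon k(P)$ with $\epsilon^3=1\ne\epsilon$. The pairing, evaluated at $x$, is $e^{(1-\epsilon)ky}$ times a function meromorphic at $k=\infty$. Since it does not depend on $x$, it vanishes. Analytic continuation gives (i).

(ii) At $P_\infty$ we have $b\sim3m(0)^{2/3}k^2$. By (i), the $\psi(P)$ in a generic fiber form a basis, with dual basis $\psi(\sigma P)/b(P)$. The sum is the expansion of the solution with Cauchy data $(0,0,1)$ at $x=0$.

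(iii) Write locally $\psi=\hat\psi/\hat\psi(P,0)$, where $\hat\psi(P)$ is a holomorphic family of nonzero solutions. Then
\[
\Omega=\hat\psi(P,0)\,\hat\psi(\sigma P,0)\,\frac{dz}{\hat b},\qquad \hat b=\langle\hat\psi(P),\hat\psi(\sigma P)\rangle .
\]
The function $\hat b$ is holomorphic, and by (i) it vanishes at the finite branch points. So $dz/\hat b$ has no zeros. Let $\mathcal N$ be its polar divisor, and use $\deg(\Omega)=4g-2$.
\end{proof}

Let $\Lambda=\{\lambda_{g+1},\dots,\lambda_n\}$ be a subset of $(0,\infty)\setminus E$ with $N=n-g\ge0$ elements. Put $Q_j^+=(-\lambda_j,+)$ and $Q_j^0=(-\lambda_j,0)$. We use the following terms.
\begin{itemize}
\item The \emph{nodes} are the pairs $\{Q_j^+,Q_j^0\}$ and $\{\sigma Q_j^+,\sigma Q_j^0\}$. The sum of their $4N$ points is $\mathcal N_\Lambda$.
\item With $\Sigma=E\cup\Lambda$, a \emph{gap} is a component of $\R\setminus(\Sigma\cup-\Sigma)$ that does not contain $0$. There are $2n$ gaps.
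\item The \emph{active} sheets are $S_+,S_0$ over the negative axis and $S_-,S_0$ over the positive axis.
\item The \emph{oval} of a gap is the closure of its preimage in the active sheets. The finite branch points and the points of the nodes are called \emph{end points}.
\item A positive divisor of degree $2n$ is \emph{admissible} if it has one point on each oval and contains no end point.
\end{itemize}

\begin{theorem}\label{thm:direct}
Assume Hypothesis \ref{hyp}, \eqref{stat} and $m>0$. There is a finite set $\Lambda\subset(0,\infty)\setminus E$ such that, for a generic choice of the origin of $x$:

$\mathrm{(a)}$ $D$ is admissible;

$\mathrm{(b)}$ $\psi(\cdot,x)$ takes equal values at the two points of each node;

$\mathrm{(c)}$ $\mathcal N=\mathcal N_\Lambda$, and $\Omega$ has opposite residues at the two points of each node.

\noindent Moreover, $2(g+N)\le3r$.
\end{theorem}

\begin{proof}
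Let $Z$ be the finite set of points over the zeros of the discriminant of $V$. Choose the origin so that no eigenfunction $\hat\psi(P)$, $P\in Z$, vanishes there. Then $D$ avoids $Z$, while $\mathcal N$ is supported in $Z$. So $\mathcal N$ is the polar divisor of $\Omega$ away from $P_\infty$.

By Lemma \ref{lem:sep}(i), the terms of the sheets $\pm$ in Lemma \ref{lem:Om}(ii) are holomorphic on $\pm\C_0$. Also $b(P_\pm)=2$ and $b(P_0)=-1$. Hence $\mathcal N$ lies over $\R\setminus\{0\}$ and on the active sheets.

Suppose that $\Omega$ has a pole over $z_0<0$. For $z$ near $z_0$, let $P,P'$ be the points of the fiber on the active sheets. By Lemma \ref{lem:Om}(ii), the functions
\begin{equation}\label{bdd}
\frac1{b(P)}+\frac1{b(P')},\qquad \frac{\psi(P,x)-\psi(P',x)}{b(P)},\qquad \frac{\phi(P,0)-\phi(P',0)}{b(P)}
\end{equation}
are bounded near $z_0$. There are three cases.
\begin{itemize}
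\item If $z_0$ is interior to $-E$, then $P'=\bar P$ at $z_0$. So $\phi$ is real at a point of $\K^+$, contrary to \eqref{zero}.
\item If $z_0$ is a branch point with local coordinate $s$, then $b=O(s^2)$. So $\phi(s)-\phi(-s)=O(s^2)$, contrary to local injectivity.
\item If $z_0\notin-E$, then $\phi_+-\phi_0$ has at most a simple zero by \eqref{mono}. So $b$ has a simple zero at both points. By \eqref{bdd}, the residues are opposite and the two values of $\psi$ agree.
\end{itemize}
The same argument applies for $z_0>0$, and $\sigma^*\Omega=-\Omega$. This defines $\Lambda$ and proves (b) and (c).

Lemma \ref{lem:Om}(iii) now gives $\deg D=2n$. On a gap, the difference of $\phi(\cdot,0)$ on the two active sheets vanishes at both ends. By \eqref{mono}, it is strictly monotone between its poles. It must therefore have a pole. So each of the $2n$ ovals contains a point of $D$, which proves (a).

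The discriminant of $V$ has degree $2d\le6r+2$. It vanishes at the $4g+2$ finite branch points. By (b), it vanishes at least to second order at the $2N$ points $\pm\lambda_j$. Hence $4n+2\le6r+2$.
\end{proof}

\section{Stationary algebro-geometric solutions}

We now start from an arbitrary band set $E$ and an arbitrary finite set $\Lambda\subset(0,\infty)\setminus E$. We construct the corresponding solutions and then show that there are no others.

Let $I_1,\dots,I_g$ be the bounded bands, and put $I_j=\{\lambda_j\}$ for $g<j\le n$. Let $\K^\circ$ be $\K_E$ cut along the $2g$ closed curves over $\pm I_j$, $j\le g$, at which two sheets meet. For a function $\varphi$ on $\K^\circ$, we write $\varphi_+,\varphi_0$ for its two boundary values over $-I_j$, and $\varphi_-,\varphi_0$ for those over $I_j$. For $j>g$ these symbols mean the values at the two points of the node.

A function is \emph{real} if $\varphi(\bar P)=\overline{\varphi(P)}$. A meromorphic function on $\K^\circ$, regular at the nodes, has \emph{multiplier} $w\in\R^n$ if
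\begin{equation}\label{mult}
\varphi_+=e^{-w_j}\varphi_0\ \text{ over }-I_j,\qquad \varphi_-=e^{w_j}\varphi_0\ \text{ over }I_j,\qquad 1\le j\le n .
\end{equation}
Let $D$ be admissible, and let $R$ be a divisor supported in $\{P_\infty,P_0,P_+,P_-\}$. We denote by $\LL(w,D+R)$ the space of functions with multiplier $w$ and $(\varphi)+D+R\ge0$.

\begin{lemma}\label{lem:count}
Let $\varphi\in\LL(w,D+R)$ be real and nonzero. Then $(\varphi)+D+R$ has degree $2n+\deg R$, and at least $2n$ of its points lie on the ovals. If it contains no end point, then it meets every oval. Consequently $\dim\LL(w,D+R)\le\max(0,1+\deg R)$.
\end{lemma}

\begin{proof}
The differential $d\ln\varphi$ is meromorphic on $\K_E$, so $\deg(\varphi)=0$.

Suppose that $\varphi$ does not vanish at the end points of an oval. By \eqref{mult}, the product of its values on the two active sheets is positive at both ends of the gap. So $(\varphi)$ has even degree on this oval, and $(\varphi)+D$ has odd degree there.

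If $\varphi$ vanishes at a branch point, assign that zero to the oval containing it. If $\varphi$ vanishes at a node, then it vanishes at both points of the node, which belong to at most two ovals. In this way each oval receives its own point of $(\varphi)+D$.

The space is spanned by its real elements, so it is zero when $\deg R<0$. The general bound follows by imposing $1+\deg R$ vanishing conditions at $P_\infty$.
\end{proof}

Let $\mathfrak a_j$ be a small counterclockwise loop in $S_+$ around $-I_j$. The loops $\mathfrak a_j,\sigma\mathfrak a_j$, $j\le g$, are the $a$-cycles of a canonical homology basis. A differential is \emph{normalized} if these periods vanish. Let $\omega_{PQ}$ be the normalized differential of the third kind with residues $1$ at $P$ and $-1$ at $Q$.

For $j\le g$, let $\eta_j$ be the holomorphic differential with $\mathfrak a_j$-period $2\pi i$ and all other $a$-periods zero. For $j>g$, put $\eta_j=\omega_{Q_j^+Q_j^0}$. We use the following form of Riemann's bilinear relations \cite{Fay}. The $b$-period matrix of the $\eta_j,\sigma^*\eta_j$, $j\le g$, is symmetric with negative definite real part. For paths in $\K^\circ$, modulo $2\pi i$,
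\begin{equation}\label{recip}
\int_{\mathfrak b_j}\omega_{PQ}=\int_Q^P\eta_j\quad(j\le g),\qquad \int_{Q'}^{P'}\omega_{PQ}=\int_Q^P\omega_{P'Q'} .
\end{equation}
Here $\mathfrak b_j$ runs from the $S_0$ side to the $S_+$ side of the cut over $-I_j$.

Define real single-valued functions on $\K^\circ$ by
\[
H_j(P)=\exp\int_{P_\infty}^P(\eta_j-\sigma^*\eta_j),\qquad \gamma(P)=\exp\int_{P_\infty}^P\omega_{P_-P_+} .
\]
Then $H_j^\sigma=1/H_j$ and $\gamma^\sigma=1/\gamma$. The trace of $d\ln H_j$ is a holomorphic differential on the sphere, so it vanishes. Hence the product of $H_j$ over the three sheets is $1$, and in particular $H_j(P_0)=1$.

On $S_+$ the function $H_j$ is positive on $[0,\infty)$ and has winding number $\delta_{ij}$ along $\mathfrak a_i$. Together with reality and the two symmetries just noted, this gives, on the active sheets over real $z\notin\Sigma\cup-\Sigma$,
\begin{equation}\label{sign}
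H_j>0\ \text{ if }|z|<\min I_j,\qquad H_j<0\ \text{ if }|z|>\max I_j .
\end{equation}
We may therefore define real numbers $\alpha_j$ and $B_{ij}$ by
\[
e^{2\alpha_j}=H_j(P_+),\qquad (H_i)_+=e^{B_{ij}}(H_i)_0\ \text{ over }-I_j,
\]
except that we set $B_{jj}=0$ for $j>g$. By the bilinear relations, $B$ is symmetric, its upper left $g\times g$ block is negative definite, and $\gamma$ has multiplier $2\alpha$.

Next let $\Phi$ and $\Phi_p$, $p\ge1$, be the $\sigma$-odd primitives on $\K^\circ$ of normalized differentials of the second kind with the following poles. The only pole of $\Phi$ is $P_\infty$, and the only poles of $\Phi_p$ are $P_\pm$, with
\[
\Phi=k+O(k^{-1})\ \text{ at }P_\infty,\qquad \Phi_p=-(-z)^{-p}+\kappa_p+O(z)\ \text{ at }P_+ .
\]
Put $\kappa=\Phi(P_+)$. Let $\bU,\bU^{(p)}\in\R^n$ have as $j$th components the jumps $\Phi_+-\Phi_0$ and $(\Phi_p)_+-(\Phi_p)_0$ over $-I_j$. Set also $\kappa_0=1$ and $\bU^{(0)}=0$.

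The Prym theta function of $(E,\Lambda)$ is
\begin{equation}\label{theta}
\theta(\xi)=\sum_{\nu\in\Z^g\times\{0,1\}^N}\exp\big(\tfrac12\nu\cdot B\nu+\nu\cdot\xi\big).
\end{equation}
It is positive on $\R^n$. We put
\[
\ell(\xi)=\ln\frac{\theta(\xi+\alpha)}{\theta(\xi-\alpha)} .
\]
Let $\mathbb L$ be the lattice spanned by the first $g$ columns $B_1,\dots,B_g$ of $B$, so that $\R^n/\mathbb L\cong\mathbb T^g\times\R^N$. For $j\le g$,
\begin{equation}\label{qper}
\theta(\xi+B_j)=e^{-B_{jj}/2-\xi_j}\theta(\xi),\qquad \ell(\xi+B_j)=\ell(\xi)-2\alpha_j .
\end{equation}
Finally, let $F_\xi(P)$ be the series \eqref{theta} with each term multiplied by $\prod_jH_j(P)^{\nu_j}$. Then
\begin{equation}\label{Fval}
F_\xi(P_\infty)=F_\xi(P_0)=\theta(\xi),\qquad F_\xi(P_\pm)=\theta(\xi\pm2\alpha).
\end{equation}

\begin{lemma}\label{lem:F}
There is $\xi^*\in\R^n$ such that the zero divisor $D_*$ of $F_*=F_{\xi^*}$ is admissible and $F_\xi/F_*\in\LL(\xi-\xi^*,D_*)$ for all $\xi\in\R^n$.
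\end{lemma}

\begin{proof}
Write $F=F_\xi$. For $j\le g$, \eqref{qper} gives, over $-I_j$ and $I_j$ respectively,
\begin{equation}\label{Fj1}
F_+=e^{-B_{jj}/2-\xi_j}(H_j)_0^{-1}F_0,\qquad F_-=e^{-B_{jj}/2+\xi_j}(H_j)_0F_0 .
\end{equation}
For $j>g$, the function $H_j$ has zeros $Q_j^+,\sigma Q_j^0$ and poles $Q_j^0,\sigma Q_j^+$. Separating the terms with $\nu_j=0$ and $\nu_j=1$, we find
\begin{equation}\label{Fj2}
(F/H_j)(Q_j^0)=e^{\xi_j}F(Q_j^+),\qquad (F/H_j)(\sigma Q_j^+)=e^{\xi_j}F(\sigma Q_j^0).
\end{equation}
The values in \eqref{Fj2}, and the values of $F$ at the finite branch points, are nontrivial exponential series in $\xi$. Choose $\xi^*$ so that none of them vanishes.

Then $F_*$ has $2N$ simple poles. By \eqref{Fj1} and the argument principle on $\K^\circ$, it has $2g+2N$ zeros.

Consider the product of $F_*$ over the two active sheets. Near $\pm I_j$ it has the sign of $H_j$, and near $\pm e_{2g}$ it is positive. By \eqref{sign}, it is negative at the end of each gap nearer to the origin and positive at the other end. So each oval contains a zero, and $D_*$ is admissible. The multiplier of $F_\xi/F_*$ is read off from \eqref{Fj1} and \eqref{Fj2}.
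\end{proof}

The basic function of the construction is
\begin{equation}\label{Psi}
\Psi_\xi=\frac1{F_*}\left(\gamma\,\frac{F_{\xi-\alpha}}{\theta(\xi-\alpha)}-\frac{F_{\xi+\alpha}}{\theta(\xi+\alpha)}\right).
\end{equation}
It is real, vanishes at $P_\infty$, and has a simple pole at $P_+$. By Lemma \ref{lem:count}, it spans $\LL(\xi+\alpha-\xi^*,D_*+P_+-P_\infty)$, and the divisor
\[
D_\xi=(\Psi_\xi)+D_*+P_+-P_\infty
\]
has degree $2n$ and lies on the ovals. In particular, the zero at $P_\infty$ is simple. By \eqref{Fval},
\begin{equation}\label{Pval}
(z\Psi_\xi)(P_+)=c_+e^{\ell(\xi)},\qquad\Psi_\xi(P_0)=c_0,\qquad\Psi_\xi(P_-)=c_-e^{-\ell(\xi)},
\end{equation}
with nonzero constants $c_\pm,c_0$ independent of $\xi$.

\begin{theorem}\label{thm:constr}
Let $\xi\in\R^n$ and put
\begin{equation}\label{X}
X(y)=\kappa y+\ell(\xi+y\bU)-\ell(\xi).
\end{equation}
$\mathrm{(i)}$ The derivative $X_y$ lies between two positive constants. The function $m$ defined by $m(X(y))=X_y(y)^{-3}$ is bounded with all its derivatives.

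\noindent$\mathrm{(ii)}$ With $x=X(y)$, the function $\psi=e^{y\Phi}\Psi_{\xi+y\bU}/\Psi_\xi$ is a Baker--Akhiezer function for $m$. The divisor $D_{\xi+y\bU}$ is admissible for all $y$ outside a discrete set. If $D_\xi$ is admissible, then $\mathrm{(a)}$--$\mathrm{(c)}$ of Theorem \ref{thm:direct} hold with $D=D_\xi$.

\noindent$\mathrm{(iii)}$ For every $p\ge0$,
\begin{equation}\label{trace}
W_p(X(y))=\kappa_p+\bU^{(p)}\cdot\nabla\ell(\xi+y\bU).
\end{equation}
In particular, $u=W_1$ satisfies Hypothesis \ref{hyp} and a stationary equation of order at most $g+N$.
\end{theorem}

\begin{proof}
The function $e^{y\Phi}$ satisfies \eqref{mult} with $w=-y\bU$. So the multiplier of $\tilde\psi=e^{y\Phi}\Psi_{\xi+y\bU}$ does not depend on $y$, and
\[
e^{-y\Phi}\partial_y^i\tilde\psi\in\LL_i:=\LL\big(\xi+y\bU+\alpha-\xi^*,\,D_*+P_++(i-1)P_\infty\big).
\]
This function has a pole of order exactly $i-1$ at $P_\infty$ (a simple zero if $i=0$). By Lemma \ref{lem:count}, the functions with $i\le l$ form a basis of $\LL_l$. By \eqref{Pval}, the leading coefficients of $\tilde\psi$ at $P_+,P_0,P_-$ are constant multiples of $e^{X},1,e^{-X}$.

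\emph{Monotonicity.} The divisor attached by Lemma \ref{lem:count} to $e^{-y\Phi}\tilde\psi_y\in\LL_1$ has degree $2n+1$. It has $2n$ points on the ovals and contains $P_0$, so it has no other points. Hence $\tilde\psi_y/\tilde\psi$ is real, finite and nonzero on the half-axis $[0,\infty)$ of $S_+$. It is asymptotic to $k$ at infinity and equals $X_y$ at $P_+$. Thus $X_y>0$.

\emph{Bounds.} Put $s_j=e^{\xi_j}/(1+e^{\xi_j})$ for $j>g$. For real $v$, the function $\theta(\xi+v)/\prod_{j>g}(1+e^{\xi_j})$ is a polynomial in the $s_j$. It is smooth and positive on $\R^g\times[0,1]^N$. The smoothness also holds with any derivative of $\theta$ in the numerator.

Call an $\mathbb L$-periodic function of $\xi$ \emph{tame} if it extends smoothly to $\R^g\times[0,1]^N$. By periodicity and compactness, tame functions are bounded. Their derivatives are tame, because $\partial_{\xi_j}=s_j(1-s_j)\partial_{s_j}$. By \eqref{qper}, $\nabla\ell$ is tame.

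On the face $s_j=0$, the function $\kappa+\bU\cdot\nabla\ell$ becomes the same function for $\Lambda\setminus\{\lambda_j\}$. On the face $s_j=1$ the same is true, with each remaining $\xi_i$ shifted by $B_{ij}$. By the previous step it is positive on all faces, so its reciprocal is tame. This proves (i).

\emph{The spectral problem.} Put $x=X(y)$. The function $(\partial_x^3-\partial_x)\tilde\psi$ is regular at $P_+$ and vanishes at $P_0$ and $P_-$. Hence $z^{-1}e^{-y\Phi}(\partial_x^3-\partial_x)\tilde\psi\in\LL_0$. This space is spanned by $e^{-y\Phi}\tilde\psi$. Comparison at $P_\infty$ gives \eqref{sp} with $m=X_y^{-3}$. So $\psi$ is a Baker--Akhiezer function, and it has multiplier zero.

\emph{The divisor.} For large $l$, the Riemann--Roch theorem for line bundles on $\K_E$ allows one to prescribe values at all end points. So $\LL_l$ contains a function that is nonzero at a given end point $P$. Therefore the analytic function $y\mapsto\tilde\psi(P,y)$ is not identically zero. By Lemma \ref{lem:count}, $D_{\xi+y\bU}$ is admissible outside a discrete set of $y$.

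Suppose that $D_\xi$ is admissible. Then $D\le D_\xi$, and (b) holds. By (b) and Lemma \ref{lem:Om}(i), $b$ vanishes at the nodes, so $\mathcal N\ge\mathcal N_\Lambda$. Lemma \ref{lem:Om}(iii) gives $\deg\mathcal N\le4N$. Hence $\mathcal N=\mathcal N_\Lambda$ and $D=D_\xi$. The residues are opposite by Lemma \ref{lem:Om}(ii) at $x=0$. This proves (ii).

\emph{Formula \eqref{trace}.} We have
\[
\phi=\frac{\Phi+\bU\cdot\nabla_\xi\ln\Psi_{\xi+y\bU}}{X_y},\qquad \Psi_{\xi+B_j}=\frac{\Psi_\xi}{H_j}\quad(j\le g).
\]
By \eqref{Psi} and \eqref{Pval}, the Taylor coefficients of $\phi$ at $P_\pm$ are tame functions of $\xi+y\bU$. So they are bounded in $x$, with all derivatives. The Taylor series of $\phi$ and $\phi^\sigma$ at $P_+$ are therefore the series $\phi^+$ and $\phi^-$ of Section 2.

Translating $x$ by $X(y)$ replaces $\xi$ by $\xi+y\bU$. By (ii) and continuity, it suffices to prove \eqref{trace} at $y=0$ with $D_\xi$ admissible. The case $p=0$ is trivial. For $p\ge1$ put
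\[
\zeta=\Phi_p+\bU^{(p)}\cdot\nabla_\xi\ln\Psi_\xi .
\]
The jumps cancel, so $\zeta$ is meromorphic on $\K_E$ and takes equal values at the two points of each node. Away from $P_\pm$, its poles are bounded by $D_\xi$.

Consider the differential $\zeta\,\phi^\sigma\,\Omega/z$ at $x=0$. It is regular on $D_\xi+\sigma D_\xi$, where $\Omega$ vanishes. It is regular at $P_0$, where $\phi^\sigma=0$, and at $P_\infty$, where it is $O(k^{-2})dk$. Its residues at each node cancel. Hence its residues at $P_+$ and $P_-$ have sum zero.

By \eqref{Pval}, $\zeta-\Phi_p$ has the values $\pm\bU^{(p)}\cdot\nabla\ell$ at $P_\pm$. Moving the residue at $P_-$ to $P_+$ by $\sigma$, we obtain
\[
\operatorname*{Res}_{P_+}\big(\Phi_p+\bU^{(p)}\cdot\nabla\ell\big)\frac{\phi-\phi^\sigma}{b}\,\frac{dz}{z}=0 .
\]
By \eqref{gen}, this says that $-W_p+\kappa_p+\bU^{(p)}\cdot\nabla\ell=0$.

Finally, there is a nontrivial relation $\beta\bU=\sum_{p=1}^n\beta_p\bU^{(p)}$ in $\R^n$. By \eqref{trace}, $\sum_{p=0}^n\beta_pW_p=\beta m^{-1/3}$ for a suitable $\beta_0$. The numbers $\beta_0,\dots,\beta_n$ are not all zero, since otherwise $\beta=0$ too. As $(3m\partial+m')m^{-1/3}=0$, this gives \eqref{stat}.
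\end{proof}

We can now classify the stationary solutions.

\begin{theorem}\label{thm:class}
Assume Hypothesis \ref{hyp}. Then $u$ satisfies a stationary DP equation if and only if $u$ or $-u$ has the form
\begin{equation}\label{usol}
x=\kappa y+\ell(\xi+y\bU)-\ell(\xi),\qquad u=\kappa_1+\bU^{(1)}\cdot\nabla\ell(\xi+y\bU)
\end{equation}
for a band set $E$, a finite set $\Lambda\subset(0,\infty)\setminus E$ and a phase $\xi\in\R^n/\mathbb L$. Every triple $(E,\Lambda,\xi)$ occurs, and the triple is uniquely determined by $u$. If the equation has order $r$, then $g+N\le3r/2$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:constr}. By \eqref{qper}, formula \eqref{usol} depends only on $\xi$ modulo $\mathbb L$.

\emph{Necessity.} Let $u$ be stationary with $m>0$, and take $E,\Lambda,\psi,D,\Omega$ from Theorem \ref{thm:direct}. A shift of the origin only changes $\xi$ in \eqref{usol}, so we may use the origin chosen there. Choose $\xi^1$ with $D_1=D_{\xi^1}$ admissible, and let $\Omega_1$ be its differential from Theorem \ref{thm:constr}(ii).

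Let $\varphi$ be the exponential of the integral from $P_\infty$ of the normalized differential of the third kind with residue divisor $D-D_1$. It is real, has divisor $D-D_1$, and has constant multiplicative jumps across the cuts. By property (c), the $\sigma$-invariant function $\varphi\varphi^\sigma\Omega_1/\Omega$ has no zeros or poles. Its logarithmic differential is thus $\sum_{j\le g}n_j(\eta_j+\sigma^*\eta_j)$ with $n_j\in\Z$. After multiplying $\varphi$ by the real function $\exp(-\int_{P_\infty}^P\sum n_j\eta_j)$, we have
\[
\varphi\varphi^\sigma=\mathrm{const}\cdot\Omega/\Omega_1 .
\]
The right side has no jumps. By (c), it takes equal values at the two points of each node. So if $\varphi_+=\mu_j\varphi_0$ over $-I_j$, then $\varphi_-=\mu_j^{-1}\varphi_0$ over $I_j$.

The $\mu_j$ are real and nonzero. Since $D$ and $D_1$ are admissible, $\varphi_+\varphi_0$ has the same sign at both ends of each negative gap. Near $-I_j$ this is the sign of $\mu_j$, and near $-e_{2g}$ it is positive. Hence all $\mu_j$ are positive, and $\varphi\in\LL(w,D_1)$ for some $w\in\R^n$.

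This space also contains $\Psi_{\xi^1+w}/\Psi_{\xi^1}$. By Lemma \ref{lem:count}, $D=D_\xi$ with $\xi=\xi^1+w$.

Now let $y=\int_0^xm^{1/3}dx'$. Both $e^{-y\Phi}\psi(\cdot,x)$ and $\Psi_{\xi+y\bU}/\Psi_\xi$ belong to $\LL(y\bU,D)$, and both equal $1$ at $P_0$. So they coincide. Evaluating at $P_+$ with \eqref{zero} and \eqref{Pval} gives $x=X(y)$. Thus $m=X_y^{-3}$, and \eqref{trace} with $p=1$ gives \eqref{usol}.

\emph{Uniqueness.} For a solution \eqref{usol}, the Taylor series of $\phi$ at $P_+$ is $\phi^+$, which depends only on $m$. Its analytic continuation recovers $\psi$. It also recovers $\K_E$, because the three branches of $\psi$ are independent by Lemma \ref{lem:Om}. After a generic shift of the origin, the poles of $\Omega$ determine $\Lambda$ and the poles of $\psi$ determine $D_\xi$.

Suppose that $D_\xi=D_{\xi'}$. Then $\varphi=\Psi_{\xi'}/\Psi_\xi$ has no zeros or poles. The function $\varphi\varphi^\sigma$ has no jumps, so it is constant. Therefore $d\ln\varphi$ is holomorphic and $\sigma$-odd, with $a$-periods in $2\pi i\Z$. It follows that $\varphi=\mathrm{const}\cdot\prod_{j\le g}H_j^{-n_j}$ with $n_j\in\Z$. Comparing multipliers gives $\xi'-\xi=\sum n_jB_j\in\mathbb L$.

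The bound on $g+N$ was proved in Theorem \ref{thm:direct}.
\end{proof}

\begin{remark}
For $g=0$ the curve is rational: $z=(w^3-w)/c$ with $c=2/(3\sqrt3\,e_0)$. If $Q_j^+$ and $Q_j^0$ have coordinates $w=p_j$ and $w=q_j$, then
\[
H_j=\frac{(w-p_j)(w+q_j)}{(w-q_j)(w+p_j)},\qquad \Phi=c^{-1/3}w,\qquad \Phi_1=\frac{cw}{w^2-1},\qquad\kappa_1=c .
\]
Here $\theta$ is a finite sum, and \eqref{usol} is an $N$-soliton formula on the background $u=c$, of the form found in \cite{Ma}.
\end{remark}

\section{The time-dependent DP formalism}

Two facts about the flows \eqref{flow} are needed. The first is the reciprocal transformation of \cite{DHH}, written for all flows.

\begin{lemma}\label{lem:rec}
Let $x=X(y,t)$ be smooth, with $X(\cdot,t)$ an increasing diffeomorphism of $\R$. Put $m=X_y^{-3}$ and $W=X_t$, regarded as functions of $(x,t)$. Then $m_t+Wm_x+3W_xm=0$.
\end{lemma}

\begin{proof}
At fixed $y$, the time derivative is $\partial_t+W\partial_x$, and $X_{yt}=W_xX_y$. Differentiate $m=X_y^{-3}$.
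\end{proof}

\begin{lemma}\label{lem:uniq}
Let $m$ and $\tilde m$ be bounded real $C^1$ solutions of $\mathrm{DP}_p$ on $\R\times[-T,T]$, with $\tilde m_x$ bounded. If they agree at $t=0$, then they agree everywhere.
\end{lemma}

\begin{proof}
The operators $(\partial\pm1)(\partial\pm2)$ have inverses that are convolutions with integrable kernels and map $C_b$ boundedly into $C_b^2$. By \eqref{ric}, its analogue for $\phi^-$, and \eqref{gen}, the map $m\mapsto W_p[m]$ is a bounded polynomial map from $C_b$ to $C_b^1$. So it is Lipschitz on bounded sets.

Put $\delta=m-\tilde m$, $W=W_p[m]$ and $\tilde W=W_p[\tilde m]$. Then
\[
\delta_t+W\delta_x=-3W_x\delta-(W-\tilde W)\tilde m_x-3(W-\tilde W)_x\tilde m .
\]
Integration along the characteristics of $W$ gives $\|\delta(t)\|_\infty\le C\big|\int_0^t\|\delta(s)\|_\infty ds\big|$. Gronwall's inequality finishes the proof.
\end{proof}

\section{Time-dependent algebro-geometric solutions}

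We now solve the initial value problem for all flows at once. Sums over $p$ are finite. For $m<0$, replace $u$ by $-u$ and $t_p$ by $(-1)^pt_p$.

\begin{theorem}\label{thm:main}
Let $u_0$ satisfy Hypothesis \ref{hyp} and a stationary DP equation, with $u_0-u_{0,xx}>0$. Let $(E,\Lambda,\xi)$ be its data. Put $\Xi=\xi+y\bU+\sum_pt_p\bU^{(p)}$ and
\begin{equation}\label{main}
\begin{split}
x&=\kappa y+\sum_p\kappa_pt_p+\ell(\Xi)-\ell(\xi),\\
u&=\kappa_1+\bU^{(1)}\cdot\nabla\ell(\Xi),\qquad m=\big(\kappa+\bU\cdot\nabla\ell(\Xi)\big)^{-3}.
\end{split}
\end{equation}
Then $u$ is defined and real-analytic for all real $x,t_0,t_1,\dots$, and it is bounded with all its derivatives. It equals $u_0$ at $t=0$ and solves all the equations $\mathrm{DP}_p$ simultaneously. For each flow, $m$ is the only bounded real $C^1$ solution with this initial value. At every time, $u$ is a stationary solution with the same $E$ and $\Lambda$.
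\end{theorem}

\begin{proof}
At fixed $t$, formula \eqref{main} is a translate of \eqref{usol} with phase $\xi+\sum t_p\bU^{(p)}$. By Theorem \ref{thm:constr}, $y\mapsto x$ is a diffeomorphism of $\R$, $m=u-u_{xx}$, and $\partial x/\partial t_p=W_p$. Lemma \ref{lem:rec} gives $\mathrm{DP}_p$, and Lemma \ref{lem:uniq} gives uniqueness. Analyticity follows from the inverse function theorem. The bounds hold because $\nabla\ell$ and $(\kappa+\bU\cdot\nabla\ell)^{-1}$ are tame.
\end{proof}

The last theorem describes these solutions in the physical variables.

\begin{theorem}\label{thm:qp}
$\mathrm{(i)}$ If $N=0$, there are a real-analytic function $\mathcal U$ on the torus $\R^g/\mathbb L$ and constant vectors $\xi_0,\mathbf K,\mathbf K_p$ such that
\[
u=\mathcal U\Big(\xi_0+x\mathbf K+\sum_pt_p\mathbf K_p\Big).
\]
Thus $u$ is quasi-periodic in $x$ and in all times.

\noindent$\mathrm{(ii)}$ If $N\ge1$, then at each fixed time there are solutions $u^\pm$ with data $(E,\emptyset)$ such that $u-u^\pm$ decays exponentially as $x\to\pm\infty$. In this case $u$ is not almost periodic in $x$.
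\end{theorem}

\begin{proof}
(i) By \eqref{qper}, the function $\ell_0(\xi)=\ell(\xi)+2\alpha\cdot B^{-1}\xi$ is periodic. Put
\[
\bar\kappa=\kappa-2\alpha\cdot B^{-1}\bU,\qquad \bar\kappa_p=\kappa_p-2\alpha\cdot B^{-1}\bU^{(p)} .
\]
The number $\bar\kappa$ is the mean of $\kappa+\bU\cdot\nabla\ell$ over the torus, so it is positive.

The map $T(\xi)=\xi+\ell_0(\xi)\bU/\bar\kappa$ of the torus has Jacobian $(\kappa+\bU\cdot\nabla\ell)/\bar\kappa>0$ and is homotopic to the identity. Hence it is an analytic diffeomorphism. The first line of \eqref{main} gives
\[
T(\Xi)=T(\xi)+\frac{x}{\bar\kappa}\bU+\sum_pt_p\Big(\bU^{(p)}-\frac{\bar\kappa_p}{\bar\kappa}\bU\Big).
\]
Take $\mathcal U=(\kappa_1+\bU^{(1)}\cdot\nabla\ell)\circ T^{-1}$.

(ii) Choose $\rho\in\R^g$ so that the first $g$ components of $\tilde\bU=\bU-\sum_{i\le g}\rho_iB_i$ vanish. We claim that its other components are positive.

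The function $L=\operatorname{Re}\Phi-\sum_{i\le g}\rho_i\ln|H_i|$ is single-valued and harmonic on $\K_E\setminus\{P_\infty\}$. It is $\sigma$-odd, is invariant under conjugation, and equals $\operatorname{Re}k+o(1)$ at $P_\infty$. Its branches $L_s$ are continuous on $\C$, with $L_+=L_0$ on $-E$. For $j>g$ we have $\tilde\bU_j=(L_+-L_0)(-\lambda_j)$.

The function $v=\max_sL_s-L_+\ge0$ is subharmonic off $-E$ and tends to zero at infinity. The function $v^*(z)=v(-z)=L_--\min_sL_s$ is subharmonic off $E$. If $v$ had a positive maximum, it would be attained at some $z_0\in-E$. There $v=L_--L_+=v^*$. So $v^*$ would attain its positive maximum off $E$, which is impossible.

Hence $L_+\ge L_0$. On the connected set $\C\setminus(E\cup-E)$, the function $L_+-L_0$ is harmonic and nonconstant, so it is positive. This proves the claim.

Modulo $\mathbb L$ we have $\xi+y\bU=y\tilde\bU+O(1)$. So all $s_j$ tend exponentially to $0$ as $y\to-\infty$ and to $1$ as $y\to+\infty$. The tame functions $X_y$ and $u$ therefore approach exponentially their values on the corresponding faces. These values belong to solutions with data $(E,\emptyset)$. Integrating $X_y$ shows that the two parametrizations of $x$ differ by a constant plus an exponentially small term. This gives $u^\pm$.

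If $u$ were almost periodic, then $u-u^+$ would be almost periodic and would tend to zero, so $u=u^+$. This contradicts the uniqueness of $\Lambda$ in Theorem \ref{thm:class}.
\end{proof}

\end{document}
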